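\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Real}{\operatorname{Re}}
\title{FaR: Optimal Controllers for Conditional Generation and Bias Mitigation in IQP Quantum Generative Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instantaneous quantum polynomial (IQP) generators can be trained classically, and recent controllers steer them toward a chosen Hamming weight or a better balance of modes. These controllers have no accuracy guarantee, and the limits of such control have been unknown. We present FaR (Filter and Round), which turns any frozen IQP generator into a sampler for its own conditional distribution, without training or postselection. The output qubits still see only commuting gates, and the classical moment estimator is preserved. With $k$ non-commuting ancilla qubits, the total variation error is at most $1-\gamma_k+\varepsilon$, where
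\[
\gamma_k=\frac{\Gamma(2^k+1/2)^2}{2^k\,\Gamma(2^k)^2}>1-2^{-k-2}.
\]
We prove that $\gamma_k$ is optimal for every $k$. In particular, additive controllers and complete retraining both have worst-case error at least $1-\pi/4\approx21.5\%$, while five ancillas bring it below $1\%$. We also determine which conditions are compatible with classical training in the black-box model: exactly those of polynomial approximate spectral norm. At fixed accuracy, resolving the Hamming weight to within $\Delta$ costs $2^{\Theta(n/\Delta)}$ evaluations of the generator's phase function. Finally, $1-\pi/4$ is the error at which the number of hidden qubits needed for IQP universality jumps from constant to linear.
\end{abstract}

\section{Introduction}

Generative models built from IQP circuits separate training from sampling. Their parity moments can be estimated on a classical computer \citep{nest}, whereas their samples are believed to require a quantum one \citep{shepherd,bjs}. This has allowed models with a thousand qubits to be trained without quantum hardware \citep{recio}. Once such a model exists, a user often wants only part of its distribution, such as the configurations of high magnetization, or wants its modes in different proportions.

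ConQuER \citep{zou} addresses this need by adding a small trained layer of commuting gates to a frozen generator. On a 16-qubit Ising model it places about $81\%$ of the samples in a requested Hamming-weight range, and on a dataset with eight patterns it reduces imbalance by $18\%$. Later work encodes the condition in the input state \citep{ballo} or mixes several circuits \citep{slim,lee}. Two questions remain: (i) how closely a controller can be guaranteed to reproduce the conditional distribution of an arbitrary generator, and (ii) which conditions can be imposed without losing classical training.

We answer both with \textbf{FaR} (\textbf{F}ilter \textbf{a}nd \textbf{R}ound) and with matching lower bounds. FaR first writes the conditioned state as a combination of shifted copies of the generator's phase function. This combination is not a phase, so a commuting circuit cannot prepare it. FaR then rounds it to a phase, or to a state of a few ancilla qubits, by a Gaussian projection. Our contributions are the following.

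\begin{itemize}
\item We give a controller whose total variation error is at most $1-\gamma_k+\varepsilon$ for every generator that gives the condition non-negligible probability (Theorem~\ref{thm:main}). It covers Hamming-weight windows with a margin and arbitrary prescribed mode frequencies. Its construction does not depend on the generator.
\item We prove that $1-\gamma_k$ is the best possible worst-case error (Theorem~\ref{thm:barrier}). The case $k=0$ limits ConQuER, retraining, and mixtures of IQP circuits.
\item We show that a constant number of hidden qubits makes IQP circuits universal at any error above $1-\pi/4$, and that $\Theta(n)$ are needed at any error below it (Corollary~\ref{cor:hidden}). Hence the $n+1$ hidden qubits of \citet{kurkin} are optimal up to a constant factor.
\item We characterize the conditions that admit black-box classical training, and find the cost of Hamming-weight control at every resolution (Theorem~\ref{thm:cost}, Corollaries~\ref{cor:dichotomy} and~\ref{cor:resolution}).
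\end{itemize}

The improvement is in accuracy and generality, and it has a price in gates. FaR evaluates the generator's phase function many times by reversible arithmetic. For macroscopic Hamming-weight windows the number of evaluations is independent of $n$, but it is large, and FaR does not match the $5\%$ overhead of ConQuER. All results are proved, and no experiments are reported.

\section{Background and Related Works}

\subsection{Parameterized IQP Circuits}

Let $\Omega=\{0,1\}^n$, with addition modulo two, and let $\chi_a(z)=(-1)^{a\cdot z}$. For $G:\Omega\to\C^m$, write $\hat G(x)=\E_z\chi_x(z)G(z)$ and $\|G\|_2^2=\E_z\|G(z)\|^2$, with $z$ uniform. By Parseval's identity, $\Spec G(x)=\|\hat G(x)\|^2/\|G\|_2^2$ is a probability distribution. The total variation distance satisfies
\begin{equation}\label{eq:tv}
\TV(\Spec G,\Spec G')\le \|G-G'\|_2/\|G\|_2 .
\end{equation}
Indeed, the left side is at most the trace distance between the two normalized states, which is the sine of the angle between them.

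A \emph{base circuit} with $M$ gates applies $\prod_{j\le M}\exp(i\theta_jX_{y_j})$ to $|0^n\rangle$, where $X_y$ is the product of Pauli-$X$ operators on the support of $y\in\Omega$. Its phase function and output distribution are
\[
\varphi=\sum_{j\le M}\theta_j\chi_{y_j},\qquad f=e^{i\varphi},\qquad p=\Spec f .
\]
A \emph{condition} is a nonnegative function $w$ on $\Omega$. We write $p(w)=\sum_xp(x)w(x)$, and the target is $p_w=pw/p(w)$. For the indicator of a set $A$, this is $p(\cdot\mid A)$.

\subsection{Quantum Generative Models and Control}

The Gaussian-kernel maximum mean discrepancy (MMD) is an average of squared differences of parity moments $\langle Z_a\rangle$ \citep{rudolph}. Classical training therefore reduces to estimating these moments \citep{recio}. Scores with a short expansion in parities can be estimated in the same way \citep{nest,dunjko}. Some scores cannot be estimated from black-box access, since IQP circuits solve Forrelation \citep{buzet}. Theorem~\ref{thm:cost} gives a lower bound for every condition.

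ConQuER multiplies $f$ by a trained phase. Mixed IQP models average several IQP distributions, using ancillas that act only as controls \citep{slim,lee}. \citet{kurkin} showed that $n+1$ such hidden qubits give exact universality, and asked whether this number is optimal. Input conditioning \citep{ballo} and fractional IQP circuits \citep{bako} gain expressivity by changing the state that enters the diagonal layer. These works do not bound the error of conditioning a given generator.

Rejection sampling produces $p_w$ by discarding runs, and amplitude amplification \citep{bhmt} does so by applying non-commuting gates to all output qubits. If either is acceptable, it is cheaper than FaR. We study the setting of ConQuER, where the controlled model is again a commuting circuit and every run yields a sample.

Our rounding step is the Gaussian rounding used for the positive semidefinite Grothendieck problem. The argument goes back to \citet{rietz}, the constant $\pi/4$ appears in its complex version \citep{szy}, and $\gamma_k$ is the rank-$2^{k+1}$ constant of \citet{bov}. Phase states have also been used to approximate general states in state synthesis \citep{irani}. What is new here is a rounding computed from few evaluations of the generator, a guarantee on the whole output distribution, and the matching limits on control.

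\section{Our Proposed Method: FaR}

\subsection{FaR: Design Motivation and Principles}

Between its Hadamard layers, an IQP circuit gives every string $z$ an amplitude of the same modulus. Conditioning destroys this property. FaR restores it while following three principles. \textbf{Modularity:} the base is accessed only through evaluations of $\varphi$. \textbf{Commutativity:} between the Hadamard layers, the output qubits act only as controls. \textbf{Trainability:} the parity moments remain classically estimable.

Fix $k\ge0$ and put $d=2^k$. A \emph{commuting model} with $k$ \emph{active qubits} and $B$ \emph{branches} consists of probabilities $\lambda_1,\dots,\lambda_B$ and functions $F_b$ from $\Omega$ to the unit sphere of $\C^d$. It chooses $b$ with probability $\lambda_b$, prepares $2^{-n/2}\sum_z|z\rangle|F_b(z)\rangle$, applies $H^{\otimes n}$ to the first register, and measures that register. The active qubits are discarded. The output distribution is
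\[
q=\sum_b\lambda_bq_b,\qquad q_b(x)=\|\hat F_b(x)\|^2 .
\]
For $k=0$ and $B=1$, this is an IQP circuit with an arbitrary diagonal layer. That case includes every ConQuER controller and every retrained circuit. For $k=0$ and equal weights, it is an IQP circuit with $\log_2B$ hidden qubits.

A \emph{controller of cost $T$} draws the label $b$ as a random seed, independently of the base, and computes $F_b(z)$ from $b$, $z$ and at most $T$ adaptive evaluations of $\varphi$. Its output distribution is $\E_bq_b$, and the number of seeds is unrestricted. Real arithmetic is treated as exact.

\subsection{FaR: Theoretical Foundation}

\textbf{Classical Training.}
For every commuting model, expanding the Fourier transforms gives
\begin{align}
\langle Z_a\rangle_q&=\E_{b,z}\Real\langle F_b(z),F_b(z+a)\rangle,\label{eq:moment}\\
q_b(x)&=\E_{z,z'}\,\chi_x(z+z')\Real\langle F_b(z),F_b(z')\rangle.\label{eq:prob}
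\end{align}
Both integrands lie in $[-1,1]$. A controller of cost $T$ thus has an unbiased, bounded moment estimator that uses $2T$ evaluations. Further commuting gates only multiply $F_b$ by a phase, so they can be trained on top of the controller with the usual MMD estimator.

\textbf{Filtering.}
A \emph{filter} is a real function $h=\sum_ic_i\chi_{a_i}$, where characters may repeat. Its \emph{weight} is $L=\sum_i|c_i|$. The function
\begin{equation}\label{eq:filter}
g(z)=\sum_ic_if(z+a_i)
\end{equation}
satisfies $\hat g=h\hat f$. Consequently,
\[
\Spec g=p_{h^2},\qquad \|g\|_2^2=p(h^2),\qquad |g|\le L .
\]
For example, $h=(1-\chi_{e_1})/2$ has weight one and imposes the condition $x_1=1$.

\textbf{Rounding.}
Let $\mathcal N_d$ be the circular complex Gaussian distribution on $\C^d$ with covariance $I/d$. If $\xi\sim\mathcal N_d$, then $\E\|\xi\|^2=1$ and $\E\|\xi\|=\sqrt{\gamma_k}$, where
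\[
\gamma_k=\frac{\Gamma(d+1/2)^2}{d\,\Gamma(d)^2}.
\]
The identity $(d+\frac12)^2(d-\frac14)=d^2(d+\frac34)-\frac1{16}$ shows that $\Gamma(d+1/2)^2/(\Gamma(d)^2(d-\frac14))$ decreases along the integers. Its limit is one, so $1-\gamma_k<2^{-k-2}$. Table~\ref{tab:gamma} lists the first values.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
Active qubits $k$ & 0 & 1 & 2 & 3 & 4 & 5\\\hline
Optimal error $1-\gamma_k$ & $21.5\%$ & $11.6\%$ & $6.0\%$ & $3.1\%$ & $1.6\%$ & $0.8\%$
\end{tabular}
\caption{Values of the closed formula, with $\gamma_0=\pi/4$ and $\gamma_1=9\pi/32$.}
\label{tab:gamma}
\end{table}

\begin{lemma}\label{lem:round}
Let $\nu$ be a distribution on $\Omega$. Let $u,v:\Omega\to\C^Q$ be random functions such that $\|u(z)\|=1$ for all $z$, $\|\hat v(x)\|^2=\nu(x)$ for all $x$, and $\E\|u-v\|_2^2\le\alpha^2$. Draw independent $\xi_1,\dots,\xi_Q\sim\mathcal N_d$, independently of $(u,v)$, and set
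\[
Y(z)=\sum_ju_j(z)\xi_j,\qquad F(z)=Y(z)/\|Y(z)\| .
\]
If $q$ is the equal mixture of $B$ independent copies of $\Spec F$, then
\[
\E\TV(q,\nu)\le1-\gamma_k+2\alpha+15B^{-1/3}.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_k$ and $W=\sum_jv_j\xi_j$. Inner products are conjugate-linear in the first argument.

Fix $u$ and $v$. Then $Y(z)\sim\mathcal N_d$, and $\xi_j-\overline{u_j(z)}Y(z)$ is centered and independent of $Y(z)$. Hence $\E_\xi\langle\xi_j,F(z)\rangle=\sqrt\gamma\,u_j(z)$. Taking Fourier transforms gives
\[
\E_\xi\langle\hat W(x),\hat F(x)\rangle=\sqrt\gamma\,\langle\hat v(x),\hat u(x)\rangle .
\]
Also, $\hat W(x)$ has the law of $\sqrt{\nu(x)}\,\xi_1$. Define
\[
\ell(x)=2\sqrt\gamma\Real\langle\hat W(x),\hat F(x)\rangle-\gamma\|\hat W(x)\|^2 .
\]
Completing the square shows that $\ell(x)\le\|\hat F(x)\|^2$. Moreover,
\[
\E\ell(x)-\gamma\nu(x)=2\gamma\,\E\Real\langle\hat v(x),\hat u(x)-\hat v(x)\rangle .
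\]
Cauchy--Schwarz and Parseval give $\sum_x|\E\ell(x)-\gamma\nu(x)|\le2\alpha$.

Next we bound the fluctuations. Jensen's inequality over the coordinates gives $\E\|\xi_1\|^6\le6$. By H\"older's inequality,
\[
\big(\E|\ell(x)|^{3/2}\big)^{2/3}\le2\cdot6^{1/6}\big(\nu(x)\,\E\|\hat F(x)\|^2\big)^{1/2}+6^{1/3}\nu(x).
\]
The right side sums over $x$ to at most $2\cdot6^{1/6}+6^{1/3}<4.6$. Independent centered real variables satisfy $\E|\sum_bX_b|^{3/2}\le2\sum_b\E|X_b|^{3/2}$ \citep{vbe}. Centering at most doubles the $L^{3/2}$ norm. The average $\bar\ell$ over the $B$ copies therefore satisfies
\[
\sum_x\E|\bar\ell(x)-\E\ell(x)|\le2^{5/3}\cdot4.6\,B^{-1/3}\le15B^{-1/3}.
\]
Finally, $q\ge\bar\ell$ pointwise, so
\[
\TV(q,\nu)=\sum_x(\nu(x)-q(x))_+\le1-\gamma+\sum_x|\gamma\nu(x)-\bar\ell(x)| .
\]
Taking expectations proves the lemma.
\end{proof}

\subsection{Controller Architecture and Implementation}

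Lemma~\ref{lem:round} needs a vector-valued function of nearly constant norm with the desired spectrum. Shifting $g$ changes only the signs of its Fourier coefficients. A list of many random shifts of $g$ therefore has the right spectrum, and its norm concentrates. Algorithm~\ref{alg:far} combines this observation with Maurey's sampling method \citep{pisier}, which shortens the sum in Eq.~\eqref{eq:filter}.

\begin{algorithm}[h]
\caption{One Branch of the FaR Controller}
\label{alg:far}
\begin{algorithmic}[1]
\STATE \textbf{Input:} filter $h=\sum_ic_i\chi_{a_i}$ of weight $L$, integers $Q$ and $k$
\STATE \textbf{Seed:} independent indices $i_1,\dots,i_Q$ with $\Pr[i]=|c_i|/L$, uniform shifts $r_1,\dots,r_Q\in\Omega$, and vectors $\xi_1,\dots,\xi_Q\sim\mathcal N_d$
\STATE \textbf{On the string $z$:}
\FOR{$j=1$ \textbf{to} $Q$}
\STATE $G_j\leftarrow\frac LQ\sum_{l=1}^Q\operatorname{sgn}(c_{i_l})\,f(z+r_j+a_{i_l})$
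\ENDFOR
\STATE $u(z)\leftarrow G/\|G\|$, or a fixed unit vector if $G=0$
\STATE $Y\leftarrow\sum_ju_j(z)\xi_j$
\STATE \textbf{return} $F(z)=Y/\|Y\|$
\end{algorithmic}
\end{algorithm}

The quantum circuit computes $F(z)$ reversibly, prepares the active qubits in that state, and uncomputes its workspace. For $k=0$ it simply applies the phase $F(z)$. The diagonal layer is then efficiently computable, although its expansion into Pauli rotations may be long. A base with $M$ gates needs $O(Q^2Mn+Q2^k)$ arithmetic operations per branch.

\begin{theorem}\label{thm:main}
Let $h$ be a filter of weight $L$, and let $k\ge0$, $\rho>0$ and $0<\varepsilon<1$. Draw $B\ge(30/\varepsilon)^3$ equally weighted branches from Algorithm~\ref{alg:far}, with $Q=\lceil144L^2/(\rho\varepsilon^2)\rceil$. For every base with $p(h^2)\ge\rho$,
\[
\E\TV(q,p_{h^2})\le1-\gamma_k+\varepsilon ,
\]
where the expectation is over the seeds. The cost is $Q^2$.
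\end{theorem}

\begin{proof}
Put $\zeta=p(h^2)$ and
\[
v_j(z)=\frac{g(z+r_j)}{\sqrt{Q\zeta}},\qquad \tilde v_j(z)=\frac{G_j}{\sqrt{Q\zeta}} .
\]
Since $\hat v_j(x)=\chi_x(r_j)\hat g(x)/\sqrt{Q\zeta}$, we have $\|\hat v(x)\|^2=p_{h^2}(x)$ for every seed.

Given the shifts, $G_j$ averages $Q$ independent variables of modulus $L$ and mean $g(z+r_j)$. Thus $\E\|\tilde v(z)-v(z)\|^2\le L^2/(Q\zeta)$. Likewise, $\|v(z)\|^2$ averages $Q$ independent copies of $|g|^2/\zeta$, which has mean one. Hence
\[
\E\big(1-\|v(z)\|^2\big)^2\le\frac{\E_z|g(z)|^4}{Q\zeta^2}\le\frac{L^2}{Q\zeta}.
\]
At each $z$ we have $\|u-\tilde v\|=|1-\|\tilde v\||$, and therefore
\[
\|u-v\|\le\big|1-\|v\|\big|+2\|\tilde v-v\|\le\big|1-\|v\|^2\big|+2\|\tilde v-v\| .
\]
Lemma~\ref{lem:round} applies with $\alpha=3L/\sqrt{Q\zeta}\le\varepsilon/4$, and $15B^{-1/3}\le\varepsilon/2$.
\end{proof}

By convexity, the same error bound holds without the expectation if a fresh seed is drawn for every run.

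\textbf{Conditional Generation.}
Fix a center $x_0\in\Omega$, an interval $I\subseteq[0,n]$ and a resolution $0<\Delta\le n$. The \emph{window} is $A=\{x:|x+x_0|\in I\}$. Its \emph{margin} $\partial A$ consists of the strings outside $A$ for which $|x+x_0|$ is at distance less than $\Delta$ from $I$. Taking $x_0=0$ gives Hamming-weight control.

\begin{corollary}\label{cor:window}
Let $0<\varepsilon\le1/2$ and $0<\rho\le1$. There is a FaR controller of cost $(\varepsilon\rho)^{-O(n/\Delta)}$ such that every base with $p(A)\ge\rho$ satisfies
\[
\E\TV\big(q,p(\cdot\mid A)\big)\le1-\gamma_k+\varepsilon+p(\partial A)/\rho .
\]
\end{corollary}

\begin{proof}
The function $s(x)=1-2|x+x_0|/n$ is an average of signed characters, so it is a filter of weight one, as are all its powers. For $\delta,\eta\in(0,1/2)$, some polynomial of degree $O(\delta^{-1}\log(1/\eta))$ is bounded by one on $[-1,1]$ and is within $\eta$ of $\operatorname{sgn}t$ for $\delta\le|t|\le1$ \citep{gslw}. Multiply two shifted and rescaled steps of this kind. This gives a polynomial $P:[-1,1]\to[0,1]$ of degree $D=O((n/\Delta)\log(1/\eta))$ for which $h=P(s)$ is at least $1-\eta$ on $A$ and at most $\eta$ outside $A\cup\partial A$.

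The Chebyshev coefficients of $P$ have modulus at most two. By the three-term recurrence, the monomial coefficients of the $j$th Chebyshev polynomial have absolute sum at most $3^j$. So $h$ has weight at most $3^{D+1}$.

Take $\eta=\varepsilon\sqrt\rho/2$. Let $h_0$ equal $1$ on $A$, $h$ on $\partial A$, and $0$ elsewhere, so that $|h-h_0|\le\eta$. Whenever $p(h_0^2)\ge\rho$, we have $p(h^2)\ge\rho/4$, and Eq.~\eqref{eq:tv} gives $\TV(p_{h^2},p_{h_0^2})\le\varepsilon/2$. Theorem~\ref{thm:main}, with parameters $\rho/4$ and $\varepsilon/2$, yields
\begin{equation}\label{eq:soft}
\E\TV(q,p_{h_0^2})\le1-\gamma_k+\varepsilon .
\end{equation}
Finally, $p(A)\ge\rho$ implies $p(h_0^2)\ge\rho$ and $\TV(p_{h_0^2},p(\cdot\mid A))\le p(\partial A)/\rho$.
\end{proof}

For $\Delta=\Omega(n)$, the cost is polynomial in $1/(\varepsilon\rho)$ and independent of $n$. The controller is specified by $O(\log(1/(\varepsilon\rho)))$ polynomial coefficients and its seeds, and nothing is trained. The bound controls both the fraction of samples inside the window and their distribution within it.

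\textbf{Bias Mitigation.}
Let the modes be disjoint windows $A_1,\dots,A_K$, such as Hamming balls around $K$ patterns, each with $p(A_i)\ge\rho$. Let $\omega_1,\dots,\omega_K$ be the desired frequencies. Run the controller for $A_i$ with probability $\omega_i$. By convexity,
\begin{equation}\label{eq:bias}
\E\TV\Big(q,\sum_i\omega_i\,p(\cdot\mid A_i)\Big)\le1-\gamma_k+\varepsilon+\max_i p(\partial A_i)/\rho .
\end{equation}
The same bound holds for the expected imbalance $\frac12\sum_i|q(A_i)-\omega_i|$. For well-separated modes, each additional active qubit roughly halves the leading error term, and the learned shape of each mode is kept. The original frequencies need not be known, because Algorithm~\ref{alg:far} normalizes itself.

\section{Optimality Analysis}

\subsection{Setup}

\textbf{Baselines.}
We compare FaR with whole classes of methods. Theorem~\ref{thm:barrier} concerns commuting models. It does not cover input conditioning or fractional IQP circuits, whose amplitudes need not have equal modulus. Theorem~\ref{thm:cost} concerns every method, of any architecture, whose moments are estimated classically from evaluations of $\varphi$.

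\textbf{Tools.}
Call $S\subseteq\Omega$ \emph{$t$-independent} if no nonempty subset of at most $t$ elements sums to zero. The characters $\chi_x(z)$, $x\in S$, are then $t$-wise independent uniform signs. The first lemma says that a branch cannot spread more than $\gamma_k$ of its mass thinly over such a set. Its central limit step follows the classical argument that the little Grothendieck inequality is sharp.

\begin{lemma}\label{lem:flat}
For every $k$ and $\delta>0$ there are $t\ge6$ and $\kappa>0$, independent of $n$, with the following property. For every $t$-independent $S$ and every $F$ from $\Omega$ to the unit sphere of $\C^d$,
\[
\sum_{x\in S}\min\big(\|\hat F(x)\|^2,\kappa\big)\le\gamma_k+\delta .
\]
\end{lemma}

\begin{proof}
We first choose $t$ and $\kappa$ so that, for all $u_x\in\C^d$ with $\sum_{x\in S}\|u_x\|^2\le1$ and $\max_x\|u_x\|^2\le\kappa$,
\begin{equation}\label{eq:clt}
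\E_z\Big\|\sum_{x\in S}u_x\chi_x(z)\Big\|\le\Big(\gamma_k\sum_{x\in S}\|u_x\|^2\Big)^{1/2}+\frac\delta2 .
\end{equation}
If this is impossible, take counterexamples with $t\to\infty$ and $\kappa\to0$. Regard the sums as vectors in $\mathbb R^{2d}$, and pass to a subsequence whose covariance matrices converge to some $\Sigma$.

With fully independent signs, Lindeberg's theorem gives convergence to $N(0,\Sigma)$. All moments converge as well, since Khintchine's inequality bounds them uniformly. Once $t$ is large, each fixed moment is the same for the characters as for independent signs. By the method of moments, the original sums also converge to $N(0,\Sigma)$. Their second moments are bounded, so their expected norms converge.

The expected norm of $N(0,\Sigma)$ is a concave symmetric function of the eigenvalues of $\Sigma$. For a given trace it is largest when they are equal, where its value is $\sqrt{\gamma_k\operatorname{tr}\Sigma}$. This contradicts the choice of the counterexamples and proves Eq.~\eqref{eq:clt}.

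Now let $s$ be the sum in the statement. Put $u_x=\hat F(x)\min(1,\kappa/\|\hat F(x)\|^2)$, with $u_x=0$ if $\hat F(x)=0$. Then $\|u_x\|^2\le\kappa$ and $\sum_x\|u_x\|^2\le s\le1$. Since $\|F(z)\|=1$,
\[
s=\sum_{x\in S}\langle u_x,\hat F(x)\rangle=\E_z\Big\langle\sum_{x\in S}u_x\chi_x(z),F(z)\Big\rangle\le\sqrt{\gamma_ks}+\frac\delta2 .
\]
If $s>\gamma_k$, then $s-\sqrt{\gamma_ks}\ge(s-\gamma_k)/2$, and the lemma follows.
\end{proof}

The second lemma limits what a few evaluations reveal. Gaussian hard instances of this type were used for Forrelation by \citet{aa}.

\begin{lemma}\label{lem:gauss}
Let $G_+$ and $G_-$ be centered real Gaussian processes on a finite set. Suppose that their covariances satisfy $C_+\succeq I/3$ and differ by at most $\alpha$ in every entry. For any randomized algorithm that makes at most $T\ge1$ adaptive evaluations, the output distributions under $G_+$ and $G_-$ are within total variation $3T\sqrt\alpha$.
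\end{lemma}

\begin{proof}
We may assume $r:=3T\alpha\le1/2$, since otherwise the bound exceeds one. Fix the algorithm's coins. We may also assume that it queries a fixed number, at most $T$, of distinct points.

The answer vector $y$ determines the queried points. Its density under $G_\pm$ is the centered Gaussian density whose covariance $K_\pm$ is the restriction of $C_\pm$ to those points. Since $\|K_+-K_-\|\le T\alpha$, the eigenvalues of $K_+^{-1}K_-$ lie in $[1-r,1+r]$. The log-likelihood ratio is therefore
\[
\tfrac12y^\top(K_-^{-1}-K_+^{-1})y+\tfrac12\log\det(K_+^{-1}K_-)\le r\,y^\top K_+^{-1}y+rT/2 .
\]
The form $y^\top K_+^{-1}y$ is the sum of the squared standardized prediction errors of the successive answers. Under $G_+$, each such error is standard normal given the earlier answers, so the form has mean at most $T$. The relative entropy is thus at most $3rT/2=9T^2\alpha/2$, and Pinsker's inequality finishes the proof.
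\end{proof}

\subsection{Controllable Generation}

The hard instances have two well-separated ranges of Hamming weight, and the task is to select the upper one.

\begin{theorem}\label{thm:barrier}
For every $k\ge0$ and $0<\delta<1$ there is $c>0$ such that the following holds for all large $n$ and all $M\le2^{cn}$. Let $A=\{x:|x|\ge n/2\}$. Call a base \emph{admissible} if it has $M$ gates, satisfies $p(A)\ge c$, and never outputs a weight strictly between $n/3$ and $2n/3$.
\begin{enumerate}
\item[(a)] There is an admissible base for which every commuting model with $k$ active qubits and at most $cM$ branches has $\TV(q,p(\cdot\mid A))\ge1-\gamma_k-\delta$.
\item[(b)] For every controller with $k$ active qubits and cost $1\le T\le M^{1/4}/n^2$, there is an admissible base for which $\TV(q,p(\cdot\mid A))\ge1-\gamma_k-\delta$.
\end{enumerate}
\end{theorem}

Part (a) allows full knowledge of the base and any number of gates. Part (b) allows any number of branches. On admissible bases the margin of $A$ at resolution $n/6$ has probability zero, so Corollary~\ref{cor:window} attains error $1-\gamma_k+\delta$ at a cost independent of $n$. FaR is therefore optimal. Selecting one mode is a special case of prescribing frequencies, so the constant in Eq.~\eqref{eq:bias} is optimal too.

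\begin{proof}
Put $\delta'=\delta/4$, and take $t$ and $\kappa$ from Lemma~\ref{lem:flat} with parameter $\delta'$. Set $c=\min(1/(4t),\delta'\kappa,\delta'/8)$ and $m=\lfloor n/3\rfloor$.

\emph{The base.} Draw independent uniform $s_1,\dots,s_M\in\{0,1\}^m$, and let $y_j=(1^{n-m},s_j)$ and $S=\{y_1,\dots,y_M\}$. Except with probability at most $(M+1)^t2^{-m}=o(1)$, the $y_j$ are distinct and $S$ is $t$-independent. Suppose that this holds, and take angles with $0<\tau^2:=\sum_j\theta_j^2\le1/2$.

Every output lies in the span of $S$, so its first $n-m$ bits are equal. This gives the gap in Hamming weight, and $A$ coincides with the event $x_1=1$. Since $\varphi(z+e_1)=-\varphi(z)$, the filter $(1-\chi_{e_1})/2$ produces $g=i\sin\varphi$. Six-wise independence gives $\E\varphi^6\le15\tau^6$, so $\|\sin\varphi-\varphi\|_2\le\tau^3$. By Eq.~\eqref{eq:tv},
\begin{equation}\label{eq:base}
p(A)\ge(\tau-\tau^3)^2\ge\tau^2/4,\qquad\TV\big(p(\cdot\mid A),\Spec\varphi\big)\le\tau^2 .
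\end{equation}
Here $\Spec\varphi$ gives mass $\theta_j^2/\tau^2$ to $y_j$.

\emph{Part (a).} Take $\theta_j=\sqrt{\delta'/M}$. The base is admissible and $\Spec\varphi$ is uniform on $S$. Moreover,
\[
1-\TV(q,\Spec\varphi)=\sum_{x\in S}\min\Big(q(x),\frac1M\Big)\le\sum_b\sum_{x\in S}\min\Big(\lambda_bq_b(x),\frac1M\Big).
\]
The branches with $\lambda_b<\delta'/B$ contribute at most $\delta'$ in total. Every other branch has $1/(\lambda_bM)\le B/(\delta'M)\le\kappa$, so it contributes at most $\lambda_b(\gamma_k+\delta')$ by Lemma~\ref{lem:flat}. With Eq.~\eqref{eq:base}, the error is at least $1-\gamma_k-3\delta'$.

\emph{Part (b).} Take $\theta_j=\sqrt{\delta'/M}\,N_j$, with independent standard normal $N_j$. Since $M\ge n^8$, we have $\tau^2\in[\delta'/2,2\delta']$ with probability $1-o(1)$, and the base is then admissible. We claim that, over the base and the seed,
\begin{equation}\label{eq:heavy}
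\Pr\big[q_b(x)>\kappa\text{ for some }x\in S\big]=o(1).
\end{equation}

The idea, as in \citet{gl}, is that heavy outputs can be found classically. Draw $O(n/\kappa^2)$ pairs $(z,z')$ and use them in Eq.~\eqref{eq:prob} for all $x$ at once. By Hoeffding's inequality and a union bound, every $q_b(x)$ is estimated within $\kappa/4$ with probability $1-o(1)$. List the strings whose estimates are at least $3\kappa/4$, or return the empty list if there are more than $2/\kappa$ of them. With probability $1-o(1)$, the list contains every $x$ with $q_b(x)>\kappa$. The procedure makes $O(Tn)$ evaluations of $\varphi$.

Up to a known factor, each evaluation is a value of $G=M^{-1/2}\sum_jN_j\chi_{s_j}$ on $\{0,1\}^m$. Given the $s_j$, this is a Gaussian process of unit variance. By Hoeffding's inequality, with probability $1-o(1)$ all its off-diagonal covariances have modulus at most $2\sqrt{n/M}$. By Lemma~\ref{lem:gauss}, replacing $G$ with independent standard normals then changes the law of the list by $O(Tn(n/M)^{1/4})=o(1)$. After this replacement the list is independent of $S$, so it meets $S$ with probability at most $(2/\kappa)M2^{-m}=o(1)$. This proves Eq.~\eqref{eq:heavy}.

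Lemma~\ref{lem:flat} now gives $\E q(S)\le\gamma_k+\delta'+o(1)$. Hence some admissible base with $t$-independent $S$ and $\tau^2\le2\delta'$ has $q(S)\le\gamma_k+2\delta'$. Eq.~\eqref{eq:base} gives $p(S\mid A)\ge1-2\delta'$, so the error is at least $1-\gamma_k-4\delta'$.
\end{proof}

The proof of part (a) also applies to the generators $y_j=e_1+e_{j+1}$, $j<n$, with the condition $x_1=1$. So for a two-local circuit on a star graph, conditioning on one bit already gives a distribution at distance $1-\pi/4-\delta$ from every $n$-qubit IQP distribution. No choice of additive controller can remove this error.

\subsection{Hidden Qubits}

The same constant governs the approximation of arbitrary distributions.

\begin{corollary}\label{cor:hidden}
Fix $0<\varepsilon<1-\pi/4$. Every distribution on $\Omega$ is within total variation $1-\pi/4+\varepsilon$ of the output of an IQP circuit with $\lceil3\log_2(15/\varepsilon)\rceil$ hidden qubits. To approximate every distribution within $1-\pi/4-\varepsilon$, $\Theta_\varepsilon(n)$ hidden qubits are necessary and sufficient. The number of gates is unrestricted in both statements.
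\end{corollary}

\begin{proof}
Given $\nu$, apply Lemma~\ref{lem:round} with $k=0$, $\alpha=0$ and $u(z)=v(z)=(\sqrt{\nu(x)}\chi_x(z))_{x\in\Omega}$. For the lower bound, apply Theorem~\ref{thm:barrier}(a) with $k=0$, $\delta=\varepsilon/2$ and $M=\lfloor2^{cn}\rfloor$. The matching upper bound is the exact construction with $n+1$ hidden qubits of \citet{kurkin}.
\end{proof}

Thus, in the worst case, $o(n)$ commuting hidden qubits cannot pass the error $1-\pi/4$, whereas a single active qubit does.

\subsection{Controller Efficiency}

The cost of FaR grows with the weight of its filter. We now show that this dependence is unavoidable. The \emph{approximate spectral norm} of $w$ is
\[
\Lambda_\eta(w)=\min\Big\{\sum_a|\hat v(a)|:\ v:\Omega\to\mathbb R,\ \max_x|v(x)-w(x)|\le\eta\Big\}.
\]

\begin{theorem}\label{thm:cost}
Let $w:\Omega\to[0,1]$ have maximum one, and let $0<\eta<1$. Suppose that a classical algorithm, given $a\in\Omega$, makes at most $T\ge1$ evaluations of $\varphi$ and returns a number in $[-1,1]$. Suppose that its mean is within $\eta^2/1800$ of $\langle Z_a\rangle_{p_w}$ for every $a$ and every base with $p(w)\ge1/2$. Then
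\[
T\ge\frac{\eta^2}{4500}\sqrt{\Lambda_\eta(w)} .
\]
\end{theorem}

\begin{proof}
Multiplying $f$ by a character translates $p$, and $\Lambda_\eta$ is invariant under translation. We may therefore assume $w(0)=1$. We may also assume $\Lambda_\eta(w)>1$, and we fix $1\le L<\Lambda_\eta(w)$. Run the algorithm on a uniform $a$ and call the result $R$. When $p(w)\ge1/2$, the mean of $R$ is within $\varepsilon_0=\eta^2/1800$ of $\E_a\langle Z_a\rangle_{p_w}=p_w(0)$.

\emph{Duality.} The function $w$ lies outside the compact convex set of functions that are within $\eta$ of a function of spectral norm at most $L$. By separation, there is a real $\sigma$ with $\sum_x|\sigma(x)|=1$ such that
\[
\sum_x\sigma(x)w(x)>\eta+L\sigma_*,\qquad\sigma_*:=\max_a\Big|\sum_x\sigma(x)\chi_a(x)\Big| .
\]
The left side is at most one, so $\sigma_*<1/L$. Fourier inversion gives $|\sigma(0)|\le\sigma_*$, and hence $\sum_{x\ne0}\sigma(x)w(x)\ge\eta$.

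\emph{Two random bases.} Define $\mu_\pm=(2^{-n}+|\sigma|\pm\sigma)/3$. These are nonnegative measures of mass at most one. With independent standard normal $N_x$ and $\beta=\eta/150$, put
\[
G_\pm=\sum_x\sqrt{\mu_\pm(x)}\,N_x\chi_x,\qquad\varphi=\sqrt\beta\,G_\pm .
\]
Both covariance matrices dominate $I/3$, and their entries differ by at most $2/(3L)$. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:close}
|\E_+R-\E_-R|\le2\sqrt6\,T/\sqrt L\le5T/\sqrt L .
\end{equation}

\emph{Their targets differ.} Let $\mu$ be either measure and $|\mu|$ its mass. The Gaussian characteristic function gives
\[
\E f(z)\overline{f(z')}=\exp\Big(-\beta|\mu|+\beta\sum_x\mu(x)\chi_x(z+z')\Big).
\]
Therefore $\E p=e^{-\beta|\mu|}\sum_{j\ge0}\beta^j\mu^{*j}/j!$, where $\mu^{*j}$ is the $j$-fold convolution. Put $J=\sum_{x\ne0}p(x)w(x)$. The term $j=0$ contributes nothing to $\E J$, and the terms $j\ge2$ have total mass at most $\beta^2/2$. Thus
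\[
\Big|\E J-\beta\sum_{x\ne0}\mu(x)w(x)\Big|\le\beta^2 .
\]
Next, put $s=1-p(0)$. We have
\[
s=\E_{z,z'}\big[1-\cos(\varphi(z)-\varphi(z'))\big]\le\beta\sum_x\mu(x)N_x^2 ,
\]
so $\E s^2\le3\beta^2$. Since $0\le J\le s$, the quantity $1-p_w(0)=J/(1-s+J)$ lies between $J$ and $J+s^2$ whenever $s<1$.

If $s\le1/2$, the promise $p(w)\ge1/2$ holds, and the conditional mean of $R$ is within $\varepsilon_0+s^2$ of $1-J$. If $s>1/2$, it is within $2\le8s^2$ of $1-J$. Averaging over the base gives
\[
\Big|\E_\pm R-1+\beta\sum_{x\ne0}\mu_\pm(x)w(x)\Big|\le\varepsilon_0+25\beta^2 .
\]
Since $\mu_+-\mu_-=2\sigma/3$,
\[
\E_-R-\E_+R\ge\tfrac23\beta\eta-50\beta^2-2\varepsilon_0=\eta^2/900 .
\]
Combine this with Eq.~\eqref{eq:close} and let $L$ increase to $\Lambda_\eta(w)$.
\end{proof}

The bases in this proof may have exponentially many gates. The theorem limits black-box methods, and it leaves room for algorithms that exploit a particular gate structure.

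\begin{corollary}\label{cor:dichotomy}
For conditions $w_n:\{0,1\}^n\to[0,1]$ of maximum one, the following are equivalent.
\begin{enumerate}
\item[(i)] For every fixed $\eta>0$, $\Lambda_\eta(w_n)$ is polynomially bounded.
\item[(ii)] For all fixed $\varepsilon,\rho>0$, a controller of polynomial cost with $O(\log(1/\varepsilon))$ active qubits has error at most $\varepsilon$ on every base with $p(w_n)\ge\rho$.
\item[(iii)] For every fixed $\varepsilon>0$, polynomially many evaluations give a $[-1,1]$-valued estimator of each parity moment of $p_{w_n}$, with bias at most $\varepsilon$, on every base with $p(w_n)\ge1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i), and take $v$ of polynomial spectral norm within $\eta^2$ of $w_n$. Let $P$ be a fixed polynomial within $\eta$ of $\sqrt{\max(t,0)}$ on $[-1,2]$. Then $h=P(v)$ is within $2\eta$ of $\sqrt{w_n}$. It has polynomial weight because the spectral norm is submultiplicative. For $\eta$ a small multiple of $\varepsilon\sqrt\rho$, Eq.~\eqref{eq:tv} and Theorem~\ref{thm:main} give (ii). Eq.~\eqref{eq:moment} shows that (ii) implies (iii), and Theorem~\ref{thm:cost} shows that (iii) implies (i).
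\end{proof}

For Hamming weight, the characterization determines the exponent.

\begin{corollary}\label{cor:resolution}
Let $n$ be even and let $1\le\Delta\le n/4$ be an integer. Consider conditions $w:\Omega\to[0,1]$ that equal $1$ for $|x|\le n/2-\Delta$ and $0$ for $|x|\ge n/2+\Delta$. At any sufficiently small fixed error, on bases with $p(w)\ge1/2$, some such condition has a controller of cost $2^{O(n/\Delta)}$. For every such condition, classical estimation of the moments of $p_w$ needs $\Omega(2^{c'n/\Delta})$ evaluations, where $c'>0$ is absolute.
\end{corollary}

\begin{proof}
The upper bound is Eq.~\eqref{eq:soft}, with $I=[0,n/2-\Delta]$, resolution $2\Delta$ and a large enough fixed $k$. For the lower bound, Theorem~\ref{thm:cost} reduces the task to bounding $\Lambda=\Lambda_{1/4}(w)$. We use the standard passage from spectral norm to degree by random restriction \citep{sherstov,cm}.

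Let $m$ be the largest odd integer with $4m\Delta\le n$. Given $u\in\{0,1\}^m$, draw independent four-bit blocks, the $i$th uniform among the strings of weight $1+2u_i$. Repeat every bit $\Delta$ times, and pad to length $n$ with equally many zeros and ones. The resulting string $x$ has weight $n/2+\Delta(2|u|-m)$. If $v$ attains $\Lambda$, then $V(u)=\E v(x)$ is within $1/4$ of $1-\operatorname{Maj}(u)$.

Each character of $x$ is a signed product of characters of the blocks. On block $i$, the characters of degrees $0,1,2,3,4$ have means
\[
1,\qquad\tfrac12(-1)^{u_i},\qquad0,\qquad-\tfrac12(-1)^{u_i},\qquad-1 .
\]
It follows that $\sum_a2^{|a|}|\hat V(a)|\le\Lambda$. Deleting the terms of degree above $\log_2(12\Lambda)$ changes $V$ by at most $1/12$. Every polynomial within $1/3$ of majority on $m$ bits has degree $\Omega(m)$ \citep{paturi}. Hence $\log_2(12\Lambda)=\Omega(n/\Delta)$.
\end{proof}

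At fixed accuracy, black-box Hamming-weight control is therefore compatible with polynomial classical training exactly when $\Delta=\Omega(n/\log n)$.

\section{Conclusion and Future Work}

FaR conditions and rebalances a frozen IQP generator with a guarantee on the entire output distribution, and it preserves classical moment estimation. Its error $1-\gamma_k$ is optimal for every number $k$ of active qubits. Fully commuting control stops at $1-\pi/4$ in the worst case, and a few active qubits remove almost all of that error. The approximate spectral norm determines which conditions can be imposed at polynomial cost.

The main remaining task is to lower the gate count, since the constants in Theorem~\ref{thm:main} are far from practical. FaR also reweights only mass that the generator already has, so its cost grows when the condition is rare. Trained controllers that use data do not share this restriction, and combining the two approaches may help. It is also open whether generators with low-order gates allow finer Hamming-weight control than the black-box limit, and what the leading constant is in the $\Theta(n)$ bound on hidden qubits.

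\end{document}
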